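# The sharp growth threshold for exponential mixing of perturbed harmonic networks, without Hörmander's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raquépas proved exponential mixing for $dX=(AX+F(X))dt+B\,dW$ when $A$ is stable, $(A,B)$ is controllable, $F$ is smooth with growth exponent below $1/(2d_*)$, and Hörmander's condition holds at some point. We remove Hörmander's condition and allow every locally Lipschitz $F$ of linear growth, up to a slope that we prove optimal. We also determine exactly which Lévy noises can replace $BW$ for perturbations of small slope. Finally, we remove the non-degeneracy hypothesis from the exponential mixing theorem of Cuneo, Eckmann, Hairer and Rey-Bellet for anharmonic networks.

## 1. Known results and new results

Consider in $\mathbb R^d$ the equation
$$dX_t=(AX_t+F(X_t))\,dt+B\,dW_t,\tag{1}$$
where $W$ is a Wiener process in $\mathbb R^n$. We write $P_t$ for transition kernels, $D_R$ for the closed ball of radius $R$ about $0$, and $\operatorname{vol}$ for Lebesgue measure. The hypotheses on the linear part are:

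* **(D)** All eigenvalues of $A$ have negative real part.
* **(K)** The columns of $B,AB,\dots,A^{d_*-1}B$ span $\mathbb R^d$ for some $d_*\le d$.

Given $V\ge1$, call a process *$V$-mixing* if it has a unique invariant probability $\mu$, $\mu(V)<\infty$, and there are $C,c>0$ with
$$\sup_{|f|\le V}|P_tf(x)-\mu(f)|\le CV(x)e^{-ct}\qquad(x\in\mathbb R^d,\ t\ge0).$$

### Previous results

Raquépas [R] proved that (1) is $(1+|x|^2)$-mixing under (D), (K) and the following assumptions:

* $F$ is smooth and globally Lipschitz.
* **(G)** $F(x)=O(|x|^a)$ at infinity for some $a<1/(2d_*)$.
* **(H)** The weak Hörmander condition holds at some point.

To my knowledge, the strongest related results are these.

* Nersesyan and Raquépas [NR] treat smooth drifts, including quasi-harmonic networks, driven by compound Poisson noise. The jumps must have finite variance and a continuous positive density.
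* The criteria of [Sh, NR, MNR, Ch] assume a differentiable endpoint map, together with solid controllability or a regular control. Applied to (1), the explicit coefficient criterion of [Ch] requires the nonlinearity to lie in the range of $B$.
* Kulik [Ku] treats general jump noise and $C^1$ drifts, with non-degeneracy and irreducibility as hypotheses. For $d=1$ he needs neither, and obtains the sufficiency part of Theorem 2 below for jump noise. For linear equations see also [Wa].
* Menegaki [Me] and Lu [Lu] obtain quantitative rates for chains whose perturbing potential has a uniformly small Hessian.
* Cuneo, Eckmann, Hairer and Rey-Bellet [CEHR] treat strongly anharmonic networks, under a hypothesis that gives Hörmander's condition everywhere.

### The sharp threshold

Call an inner product on $\mathbb R^d$ *adapted* if the corresponding adjoint satisfies
$$\operatorname{ran}(A+A^*)\subseteq\operatorname{ran}B.$$
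For the networks in [R, §4], the energy inner product is adapted at all positive temperatures, because friction acts only where the noise does.

Under (D) and (K) an adapted inner product always exists. Take $\langle x,y\rangle=x^{\mathsf T}\Sigma^{-1}y$ with $\Sigma=\int_0^\infty e^{tA}BB^{\mathsf T}e^{tA^{\mathsf T}}dt$. Then $A+A^*=(A\Sigma+\Sigma A^{\mathsf T})\Sigma^{-1}=-BB^{\mathsf T}\Sigma^{-1}$.

Given a Euclidean norm, put
$$\ell(F)=\limsup_{|x|\to\infty}\frac{|F(x)|}{|x|}.$$
Consider the absolutely continuous solutions of
$$|\dot x-Ax|\le\ell|x|.\tag{$I_\ell$}$$
Call $(I_\ell)$ *stable* if there are $M,\alpha>0$ such that all solutions obey $|x(t)|\le Me^{-\alpha t}|x(0)|$. The number
$$\ell_*=\sup\{\ell\ge0:(I_\ell)\text{ is stable}\}$$
is the time-varying stability radius of $A$ [CK, HP]. Under (D) it satisfies the classical bounds, recalled in §2,
$$0<\Big(\sup_{s\in\mathbb R}\|(A-is)^{-1}\|\Big)^{-1}\le\ell_*\le\min_{\lambda\in\operatorname{spec}A}|\operatorname{Re}\lambda|.\tag{2}$$

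**Theorem 1.** *Assume (D) and (K), and fix any adapted inner product.*

*(i) If $F$ is locally Lipschitz and $\ell(F)<\ell_*$, then (1) is $(1+|x|^p)$-mixing for every $p>0$. The invariant measure has a density that is bounded away from zero on compact sets.*

*(ii) For every $\ell>\ell_*$ there is a smooth, globally Lipschitz $F$ with $|F(x)|\le\ell|x|$ for which the laws $P_t(x,\cdot)$, $x\in\mathbb R^d$, have no common weak limit.*

Condition (G) implies $\ell(F)=0$, so (i) contains the theorem of [R]. Removing (H) is a real gain even for bounded smooth $F$: in §7 we give such an $F$ for which (H) fails at every point.

### Arbitrary Lévy noise

Let $Z$ be any Lévy process in $\mathbb R^d$, with Gaussian covariance $Q$ and Lévy measure $\nu$. For any matrix $A$, consider
$$dX_t=(AX_t+F(X_t))\,dt+dZ_t.\tag{3}$$
Let $\mathcal C$ be the smallest $A$-invariant subspace containing $\operatorname{ran}Q$ and $\operatorname{supp}\nu$. Call (3) *exponentially mixing* if
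$$\sup_\Gamma|P_t(x,\Gamma)-\mu(\Gamma)|\le h(x)e^{-ct}$$
for some probability $\mu$, some $c>0$ and some finite $\mu$-integrable function $h$.

**Theorem 2.** *The following are equivalent.*

*(a) (D) holds, $\mathcal C=\mathbb R^d$, and $\mathbb E|Z_1|^p<\infty$ for some $p>0$.*

*(b) Equation (3) with $F=0$ is exponentially mixing.*

*(c) There is $\varepsilon>0$ such that (3) is exponentially mixing for every locally Lipschitz $F$ with $\ell(F)<\varepsilon$.*

*In (c), $\varepsilon$ can be chosen so that $\mu$ is absolutely continuous and (3) is $(1+|x|^p)$-mixing whenever $\mathbb E|Z_1|^p<\infty$.*

No regularity of $\nu$ is needed. For example, $W$ in (1) may be replaced by a vector of independent standard Poisson processes.

### Drifts of arbitrary growth

We say that $(b,B)$ satisfies the *nonlinear Kalman condition* if there are subspaces $\operatorname{ran}B=E_0\subseteq\dots\subseteq E_k=\mathbb R^d$ with
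$$b(x)+E_{j+1}\subseteq\overline{\operatorname{conv}}\,\big(b(x+E_j)+E_j\big)\qquad(x\in\mathbb R^d,\ j<k).\tag{NK}$$
For $b(x)=Ax$ this is exactly (K).

**Theorem 3.** *Let $b$ be locally Lipschitz and satisfy (NK), and suppose that $dX=b(X)dt+B\,dW$ does not explode. For all $T,R>0$ there is $c>0$ such that*
$$P_T(x,\Gamma)\ge c\operatorname{vol}(\Gamma\cap D_R)\qquad(x\in D_R,\ \Gamma\text{ Borel}).\tag{4}$$
*In particular, there is at most one invariant probability.*

The networks of [CEHR] live on a finite graph. They have $q_v,p_v\in\mathbb R^n$, smooth potentials, and
$$H=\sum_v\Big(\tfrac12|p_v|^2+U_v(q_v)\Big)+\sum_{e=(v,v')}V_e(q_{v'}-q_v),$$
$$dq_v=p_v\,dt,\qquad dp_v=-\nabla_{q_v}H\,dt-\gamma_vp_v\,dt+\sqrt{2\gamma_vT_v}\,dW_v.$$
Here $\gamma_v,T_v$ are positive on a set $\mathcal B$ of vertices and zero elsewhere. Their five conditions are as follows; see [CEHR, §2] for full definitions.

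* **C1.** The graph is connected. It can be exhausted from $\mathcal B$ by repeatedly adding a vertex that is the only outside neighbour of some vertex already included.
* **C2.** For each $e$ there is $m$ such that $\{D^\alpha\nabla V_e(y):1\le|\alpha|\le m\}$ spans $\mathbb R^n$ at every $y$.
* **C3.** The $U_v$ and $V_e$ are nearly homogeneous of degrees $k_p\ge2$ and $k_i\ge2$ respectively, with coercive limits at infinity.
* **C4.** The limiting interaction forces are locally injective.
* **C5.** $k_i\ge k_p$.

Under C1–C5 they prove $e^{\vartheta H}$-mixing for $0<\vartheta<1/\max_vT_v$, with $H$ normalized to be nonnegative.

**Corollary 4.** *This conclusion holds without C2.*

The interactions may therefore have flat pieces, as for springs with slack.

We do not treat the borderline case $\ell(F)=\ell_*$. We also make no claim about the optimal $\varepsilon$ in Theorem 2, the smoothness of densities, or the dependence of rates on the dimension.

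### Sources of the ideas

The passage from robust controllability to a Doeblin bound comes from [AKSS, Sh], where it uses Sard's theorem and the implicit function theorem. We use only the fact that a Lipschitz map expands volume by a bounded factor. Fixed-point proofs of controllability are classical [Luk]. Varying jump times is the device used in [Ku]. Section 6 adapts the extension and convexification method of [JK, AS]; see [HeM] for its probabilistic use with polynomial drifts. The optimal constant in Theorem 1 comes from Lemma 8, which shows that in an adapted norm robust stability forces robust controllability.

## 2. Tools

All equations are solved pathwise, in the form
$$x(t)=x+\int_0^tb(x(s))\,ds+\omega(t).$$
Suppose two solutions with the same initial point, driven by $\omega$ and $\omega'$, stay in a ball on which $b$ is $\Lambda$-Lipschitz. Grönwall's inequality gives
$$|x(t)-x'(t)|\le|\omega(t)-\omega'(t)|+\Lambda e^{\Lambda t}\int_0^t|\omega-\omega'|\,ds.\tag{5}$$

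Write $\hat u(t)=\int_0^tu\,ds$. If $u$ has bounded variation on $[0,T]$, then for every measurable $f\ge0$,
$$\mathbb Ef(W)\ge c\,\mathbb E\big[f(W+\hat u);\ \|W\|_\infty\le K\big].\tag{6}$$
Here $c>0$ depends only on $T$, $K$ and a bound for $\|u\|_\infty+\operatorname{Var}u$. This follows from the Cameron–Martin formula, after bounding $\int u\,dW$ by integration by parts. The event $\{\|W\|_\infty\le K\}$ has positive probability for every $K>0$.

**Lemma 5.** *Let $D\subset\mathbb R^m$ be compact and let $\Psi:D\to\mathbb R^m$ be $\Lambda$-Lipschitz. Then for Borel $\Gamma$,*
$$\operatorname{vol}(\Psi^{-1}\Gamma)\ge\Lambda^{-m}\operatorname{vol}(\Gamma\cap\Psi(D)).$$
*If $D=D_\rho$ and $|\Psi(\xi)-\xi|\le\eta<\rho$ on $D$, then $\Psi(D)\supseteq D_{\rho-\eta}$.*

*Proof.* We have $\Psi(\Psi^{-1}\Gamma)=\Gamma\cap\Psi(D)$, and $\Psi$ multiplies volume by at most $\Lambda^m$. For the second claim, let $y\in D_{\rho-\eta}$ and apply Brouwer's theorem to $\xi\mapsto y+\xi-\Psi(\xi)$. ∎

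**Lemma 6.** *Consider a non-explosive equation with locally Lipschitz drift and additive Lévy noise. Fix $T>0$. Suppose that for every $R$ there are $c_R>0$ and a set $O_R$ of positive volume with*
$$P_T(x,\cdot)\ge c_R\operatorname{vol}(\cdot\cap O_R)\qquad(x\in D_R).$$

*(a) There is at most one invariant probability, and it is absolutely continuous. If $O_R=D_R$, its density is bounded away from zero on compact sets.*

*(b) Let $V\ge1$ have bounded sublevel sets. Suppose $P_{T'}V\le\varkappa V+K$ for some $T'\ge T$ and $\varkappa<1$, and $P_tV\le CV$ for $t\le T'$. Then the process is $V$-mixing.*

*Proof.* (a) A finite invariant measure $\mu$ satisfies $\mu\ge c_R\,\mu(D_R)\operatorname{vol}(\cdot\cap O_R)$. Hence no two nonzero invariant measures are mutually singular. The positive and negative parts of a difference of invariant probabilities are invariant, so uniqueness follows. The same inequality gives the lower bound, and shows that the absolutely continuous part $\mu_{ac}$ is nonzero.

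Fix the noise path and a ball. For initial points whose trajectories stay in that ball up to time $t$, Grönwall's inequality in reverse time gives $|x-x'|\le e^{\Lambda t}|X_t(x)-X_t(x')|$. So the preimage of a null set under $x\mapsto X_t(x)$ is null. By Fubini's theorem, $\mu_{ac}P_t$ is absolutely continuous. It is dominated by $\mu$, hence by $\mu_{ac}$, and has the same mass as $\mu_{ac}$. Thus $\mu_{ac}$ is invariant, and $\mu=\mu_{ac}$ by uniqueness.

(b) We use Harris' theorem [HM, Theorem 1.2]. Suppose that a kernel $P$ satisfies $PV\le\varkappa V+K$, and that $P(x,\cdot)$ dominates a fixed nonzero measure on $\{V\le R'\}$ for some $R'>2K/(1-\varkappa)$. Then $P$ has a unique invariant probability $\mu$, $\mu(V)<\infty$, and $|P^kf-\mu(f)|\le Ce^{-ck}V$ whenever $|f|\le V$.

This applies to $P=P_{T'}=P_TP_{T'-T}$. Each $\mu P_s$ is $P$-invariant and therefore equals $\mu$. For $t=kT'+s$ with $0\le s<T'$, apply the estimate to $P_sf$. ∎

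**Proof of (2).** The upper bound follows by considering $\dot x=(A+\ell)x$. For the lower bound, suppose $\ell\sup_s\|(A-is)^{-1}\|<1$. For small $\alpha>0$, the matrix $A+\alpha$ satisfies (D) and $q:=\ell\sup_s\|(A+\alpha-is)^{-1}\|<1$. If $x$ solves $(I_\ell)$ and $y=e^{\alpha t}x$, variation of constants and Plancherel's theorem give
$$\|y\|_{L^2(0,t)}\le C|x(0)|+q\|y\|_{L^2(0,t)}.$$
Since $\frac d{dt}|y|^2\le C|y|^2$, it follows that $|y(t)|\le C'|x(0)|$. ∎

### A linear representation of solutions

Suppose $\ell(F)<\ell<\ell_*$ in some Euclidean norm. Choose a smooth $\chi:\mathbb R^d\to[0,1]$ that equals $1$ near infinity and vanishes on a ball about $0$ outside which $|F(x)|\le\ell|x|$. Put
$$\Delta(x)h=\chi(x)\frac{\langle x,h\rangle}{|x|^2}F(x),\qquad g=(1-\chi)F.$$
Then $F(x)=\Delta(x)x+g(x)$, where $\Delta$ is locally Lipschitz, $\|\Delta\|\le\ell$, and $g$ is bounded.

For any measurable matrix function $\Theta$ with $\|\Theta(t)\|\le\ell$, let $\Phi_\Theta(t,s)$ be the propagator of $\dot y=(A+\Theta(t))y$. Stability of $(I_\ell)$ gives
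$$\|\Phi_\Theta(t,s)\|\le Me^{-\alpha(t-s)}\qquad(t\ge s).\tag{7}$$
Let $x(\cdot)$ be the solution with drift $A+F$ driven by $\omega+\hat f$, and take $\Theta(s)=\Delta(x(s))$. Variation of constants for $x(\cdot)-\omega$ yields
$$x(t)=\Phi_\Theta(t,0)x+\omega(t)+\int_0^t\Phi_\Theta(t,s)\big[f(s)+(A+\Theta(s))\omega(s)+g(x(s))\big]ds.\tag{8}$$

**Lemma 7.** *Consider (3) with $\ell(F)<\ell_*$ and $\mathbb E|Z_1|^p<\infty$. Then $V=1+|x|^p$ satisfies the two bounds in Lemma 6(b) for all large $T'$.*

*Proof.* By (7) and (8) with $f=0$,
$$|X_t|\le Me^{-\alpha t}|x|+C\Big(1+\sup_{s\le t}|Z_s|\Big).$$
The supremum has a finite $p$-th moment [Sa, Theorem 25.18]. Take any $T'$ with $2Me^{-\alpha T'}<1$. ∎

## 3. Proof of Theorem 1(i)

Fix an adapted inner product and $\ell\in(\ell(F),\ell_*)$. Choose $T$ with $M^2e^{-2\alpha T}\le\frac12$. By Lemmas 6 and 7, it suffices to prove (4) for this $T$ and every $R$.

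Let $\mathcal H\subset L^2([0,T];\mathbb R^n)$ be the space of functions that are constant on each of $m$ equal subintervals. Define
$$L_\Theta:\mathcal H\to\mathbb R^d,\qquad L_\Theta u=\int_0^T\Phi_\Theta(T,s)Bu(s)\,ds.$$

**Lemma 8.** *There are $m$ and $\kappa>0$ such that $\|L_\Theta^*\xi\|\ge\kappa|\xi|$ for all $\xi$ and all measurable $\Theta$ with $\|\Theta\|_\infty\le\ell$.*

*Proof.* Let $|\xi|=1$ and $p(s)=\Phi_\Theta(T,s)^*\xi$. Then $p(T)=\xi$, $|p(0)|\le Me^{-\alpha T}$, and
$$\dot p=-(A+\Theta)^*p=(A-\Theta^*)p-(A+A^*)p.$$
Adaptedness gives $\ker B^*\subseteq\ker(A+A^*)$, so $|(A+A^*)p|\le C|B^*p|$. The bound (7) also holds for the matrix function $-\Theta^*$. Variation of constants therefore gives
$$1=|p(T)|\le M^2e^{-2\alpha T}+MC\int_0^T|B^*p(s)|\,ds.$$
Hence $\|B^*p\|_{L^2}\ge2\kappa$ for some $\kappa>0$ independent of $\xi$ and $\Theta$.

The function $p$ is Lipschitz with constant $M(\|A\|+\ell)$. So $B^*p$ is within $C/m$ of its orthogonal projection on $\mathcal H$, which is $L_\Theta^*\xi$. Take $m$ large. ∎

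Fix $R$, a point $x\in D_R$, and a continuous path $w$ with $w(0)=0$ and $\|w\|_\infty\le1$. All constants below are independent of $x$ and $w$.

For $u\in\mathcal H$, let $x_u$ be the solution from $x$ driven by $B(w+\hat u)$. Put $S(u)=x_u(T)$ and $L(u)=L_{\Delta(x_u(\cdot))}$. By (7) and (8),
$$S(u)=L(u)u+r(u),\qquad\|L(u)\|+|r(u)|\le C\quad\text{for all }u\in\mathcal H.$$
Lemma 8 gives $L(u)L(u)^*\ge\kappa^2$. The maps $S$, $L$ and $r$ are Lipschitz on bounded sets, by (5) and the estimate $\|\Phi_\Theta-\Phi_{\Theta'}\|\le M^2T\|\Theta-\Theta'\|_\infty$.

To apply Lemma 5, we extend $S$ to a map between spaces of equal dimension:
$$\Psi:\mathcal H\times\mathbb R^d\to\mathbb R^d\times\mathcal H,\qquad\Psi(u,\zeta)=\big(S(u),\ u-L(u)^*\zeta\big).$$
Given $y\in D_R$ and $v\in\mathcal H$ with $\|v\|\le1$, set
$$\zeta(u)=\big(L(u)L(u)^*\big)^{-1}\big(y-r(u)-L(u)v\big).$$
Both $\zeta(u)$ and $v+L(u)^*\zeta(u)$ are continuous in $u$. They are bounded on all of $\mathcal H$ by a constant $\rho$ independent of $y$ and $v$. By Brouwer's theorem there is $u$ with $u=v+L(u)^*\zeta(u)$. For this $u$,
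$$S(u)=L(u)v+L(u)L(u)^*\zeta(u)+r(u)=y,$$
so $\Psi(u,\zeta(u))=(y,v)$. Writing $D^{\mathcal H}_\rho$ for balls in $\mathcal H$, we have shown that
$$\Psi(D^{\mathcal H}_\rho\times D_\rho)\supseteq D_R\times D^{\mathcal H}_1.$$
Apply Lemma 5 to the set $(\Gamma\cap D_R)\times D_1^{\mathcal H}$. Its preimage lies in $\{u\in D_\rho^{\mathcal H}:S(u)\in\Gamma\}\times D_\rho$. Therefore
$$\operatorname{vol}\{u\in D^{\mathcal H}_\rho:S(u)\in\Gamma\}\ge c\operatorname{vol}(\Gamma\cap D_R).$$

Finally, average (6) over $u\in D_\rho^{\mathcal H}$. Displaying the dependence of $S$ on $x$ and $w$, we obtain
$$P_T(x,\Gamma)\ge c'\,\mathbb E\Big[\operatorname{vol}\{u\in D_\rho^{\mathcal H}:S_{x,W}(u)\in\Gamma\};\ \|W\|_\infty\le1\Big]\ge c''\operatorname{vol}(\Gamma\cap D_R).$$
This is (4). ∎

*Remark.* Adaptedness cannot be dropped. Take $Ax=(-x_1,\epsilon x_1-x_2)$, $B=e_1$ and $F(x)=(0,-\epsilon x_1)$, with $0<\epsilon<\frac12$. In the standard norm $\ell(F)=\epsilon<1-\epsilon\le\ell_*$, yet the second coordinate is deterministic.

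## 4. Proof of Theorem 1(ii)

Fix $\ell_*<\ell_0<\ell_1<\ell_2<\ell_3<\ell$ and put $a=\|A\|+\ell$. Solutions of $(I_\ell)$ satisfy $|\dot x|\le a|x|$.

A *spiral* with period $\tau>0$ and multiplier $\lambda>1$ is a curve $\gamma:\mathbb R\to\mathbb R^d\setminus\{0\}$ with $\gamma(t+\tau)=\lambda\gamma(t)$. A nonzero solution arc whose endpoint is $\lambda$ times its initial point extends to a spiral solution. We construct a smooth embedded spiral solution, and then a drift that carries the process along it.

**Step 1: $(I_{\ell_2})$ has a spiral solution.** Since $(I_{\ell_0})$ is not stable, for each integer $N\ge1$ it has a nonzero solution with $|x(N)|\ge|x(0)|/2$. Multiplying by $e^{(\ell_1-\ell_0)t}$ gives solutions of $(I_{\ell_1})$ with $|x(N)|/|x(0)|$ arbitrarily large.

Partition the unit sphere into $K$ cells of diameter at most $\eta$. Suppose that $|x(j)|\le2|x(i)|$ whenever $0\le i\le j\le N$ are integers and the directions of $x(i)$ and $x(j)$ lie in the same cell. Starting at time $0$, jump to the last integer visit to the current cell, advance one time unit, and repeat. There are at most $K$ rounds, so $|x(N)|\le(2e^a)^K|x(0)|$. This fails for a suitable solution.

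Hence there are integers $i<j$ with
$$\lambda:=\frac{|x(j)|}{|x(i)|}>2,\qquad z:=\lambda x(i)-x(j),\qquad|z|\le\eta|x(j)|.$$
Add $(t-j+1)z$ to $x(t)$ on $[j-1,j]$. This changes both $x$ and $\dot x-Ax$ by at most $(1+\|A\|)e^a\eta|x(t)|$. For small $\eta$, the new arc on $[i,j]$ solves $(I_{\ell_2})$. It ends at $\lambda x(i)$.

**Step 2: the spiral can be taken injective.** Consider all spiral solutions of $(I_{\ell_2})$ with $|\gamma(0)|=1$ and multiplier $\lambda^k$ for some integer $k\ge1$. They satisfy $\lambda^k\le e^{a\tau}$. The integrated form of $(I_{\ell_2})$ is preserved under locally uniform limits. By the Arzelà–Ascoli theorem, one of these spirals has minimal period $\tau>0$.

Suppose this spiral has $\gamma(t)=\gamma(t')$ with $t'>t$. Write $t'=t+j\tau+\sigma$ with $j\ge0$ an integer and $0\le\sigma<\tau$. Then $\gamma(t)=\lambda^{kj}\gamma(t+\sigma)$, which forces $\sigma>0$. It follows that
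$$\gamma(t+\tau)=\lambda^{k(j+1)}\gamma(t+\sigma).$$
This produces an admissible spiral of period $\tau-\sigma$, a contradiction.

**Step 3: there is a smooth injective spiral solution of $(I_{\ell_3})$ with $\dot\gamma\ne0$.** If $|Ay|<\ell|y|$ for some $y$, take $\ell_3$ close to $\ell$ and $\gamma(t)=e^{\beta t}y$ with $\beta>0$ small.

Otherwise $|Ay|\ge\ell|y|$ for all $y$. Every nonzero solution of $(I_{\ell_3})$ then satisfies
$$\langle\dot x,Ax\rangle\ge|Ax|\,(|Ax|-\ell_3|x|)\ge\ell(\ell-\ell_3)|x|^2.$$
Since $|\dot x|\le a|x|$, there is $t_0>0$, the same for all these solutions, such that $\langle\dot x(t),Ax(s)\rangle>0$ for $|t-s|\le t_0$. So they have nonzero velocity and are injective on intervals of length $t_0$.

Mollify the spiral $\gamma$ of Step 2. The result $\tilde\gamma$ is a smooth spiral, and $|\tilde\gamma-\gamma|/|\gamma|\to0$ uniformly as the mollifier shrinks. Mollification commutes with $\frac d{dt}-A$, so $\tilde\gamma$ eventually solves $(I_{\ell_3})$. The ratio
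$$\frac{|\gamma(t)-\gamma(s)|}{|\gamma(t)|+|\gamma(s)|}$$
is continuous and positive for $t\ne s$, is invariant under a common shift by $\tau$, and tends to $1$ as $|t-s|\to\infty$. It is therefore bounded away from zero on $|t-s|\ge t_0$. Hence $\tilde\gamma$ is injective for a sufficiently narrow mollifier.

**Step 4: the drift.** Let $\gamma$ be the spiral of Step 3, with period $\tau$ and multiplier $\lambda=e^{\beta\tau}$. Then $|\gamma(s)|$ and $|\dot\gamma(s)|$ are comparable to $e^{\beta s}$, and $|\ddot\gamma(s)|\le Ce^{\beta s}$. For small $\delta$,
$$x=\gamma(s)+v,\qquad v\perp\dot\gamma(s),\quad|v|<2\delta e^{\beta s},$$
defines smooth coordinates on an open tube. Indeed, $|x|$ is comparable to $e^{\beta s}$, so scaling by powers of $\lambda$ reduces this to the tubular neighbourhood theorem for a compact arc. In the tube,
$$s(\lambda x)=s(x)+\tau,\quad v(\lambda x)=\lambda v(x),\quad\nabla s=\frac{\dot\gamma}{|\dot\gamma|^2-\langle v,\ddot\gamma\rangle},\quad\nabla|v|^2=2v.$$
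Decrease $\delta$ so that, throughout the tube,
$$\langle\dot\gamma(s),\nabla s\rangle\ge\tfrac12,\qquad|\dot\gamma(s)-Ax|\le\ell_3|\gamma(s)|+\|A\||v|\le\ell|x|.$$

Put $\psi_1=e^{-2\beta s}|v|^2$ and $\psi_2=e^{-2\beta s}$. Choose smooth cutoffs $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1$ vanish on $(-\infty,0]$ and equal $1$ on $[1,\infty)$. Let $\chi_2$ equal $1$ on $[0,\delta^2]$ and vanish on $[2\delta^2,\infty)$. Define
$$F(x)=\chi_1(s)\chi_2(\psi_1)\,(\dot\gamma(s)-Ax)$$
in the tube, and $F=0$ elsewhere. Then $F$ is smooth and $|F(x)|\le\ell|x|$. It is globally Lipschitz because $F(\lambda x)=\lambda F(x)$ for large $|x|$.

**Step 5: escape.** For $s_0\ge1$, let $\Omega=\{s\ge s_0,\ \psi_1\le\delta^2\}$. On $\Omega$ the drift equals $\dot\gamma(s)$. Scaling gives $\|D^2\psi_1\|\le C\psi_2$ and $\|D^2\psi_2\|\le C\psi_2^2$ there. So the generator $\mathcal L$ satisfies
$$\mathcal L\psi_1\le C_1\psi_2,\qquad\mathcal L\psi_2\le-\beta\psi_2+C_1\psi_2^2,$$
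with $C_1>0$ independent of $s_0$.

For all large $s_0$, the function $\psi=\psi_1+(2C_1/\beta)\psi_2$ therefore satisfies $\mathcal L\psi\le0$ on $\Omega$. It is bounded below on $\partial\Omega$ by some $c(s_0)>0$. By optional stopping,
$$\mathbb P_{\gamma(s)}(X\text{ ever leaves }\Omega)\le\psi(\gamma(s))/c(s_0)\longrightarrow0\qquad(s\to\infty).$$
Any given ball $D_R$ is disjoint from $\Omega$ when $s_0$ is large. Thus for every $R$ there is $x$ with $P_t(x,D_R)\le\frac12$ for all $t$. This excludes a common weak limit. ∎

## 5. Proof of Theorem 2

The implication (c)⇒(b) is trivial.

### (a) implies (c) and the final assertion

We force many jumps to occur close together and then shift them simultaneously in time. The resulting displacement is large enough to dominate $F$.

**Choice of directions.** Let $\sigma=Q^{1/2}$. Consider the vectors
$$\int_0^1e^{(1-s)A}\sigma u(s)\,ds\quad(u\text{ smooth}),\qquad-Ae^{(1-t)A}v\quad(0<t<1,\ 0\ne v\in\operatorname{supp}\nu).$$
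A vector orthogonal to all of these is orthogonal to $A\mathcal C$, as one sees by differentiating in time. By (a), $A\mathcal C=\mathbb R^d$, so these vectors span $\mathbb R^d$.

Choose a basis $b_1,\dots,b_d$ among them. Let the first $m$ come from controls $u_i$ and the others from pairs $(t_i,v_i)$, where $0\le m\le d$. Put
$$J\xi=\sum_i\xi_ib_i,\qquad y_*=\sum_{i>m}e^{(1-t_i)A}v_i.$$

**Splitting the noise.** Let $\delta\in(0,1)$ satisfy $2\delta<\min(t_i,1-t_i)$ and $\delta^2<|v_i|$ for all $i>m$. For $i>m$, let $\nu_i$ be $1/d$ times the restriction of $\nu$ to $v_i+D_{\delta^2}$. These measures are finite and nonzero, and $\sum_i\nu_i\le\nu$. Hence, in law,
$$Z=\sigma W+Z^0+\sum_{i>m}Z^i$$
with independent terms. Here $W$ is a Wiener process in $\mathbb R^d$, $Z^0$ is a Lévy process, and $Z^i$ is compound Poisson with Lévy measure $\nu_i$. Choose $K$ so that $\|W\|_\infty+\|Z^0\|_\infty\le K$ on $[0,1]$ with positive probability.

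Suppose $\ell(F)<\delta^2$, so that $|F(y)|\le\delta^2|y|+C_F$. Given $R$, fix an integer
$$N\ge(R+K+C_F)/\delta^2.$$
With positive probability, each $Z^i$ with $i>m$ has exactly $N$ jumps in $[0,1]$. Let $\mathbb P'$ be the conditional law. Under $\mathbb P'$ we may take the jump times $\tau_{ik}$ independent and uniform on $[0,1]$, and independent of the jump sizes $z_{ik}\in v_i+D_{\delta^2}$. The event
$$G=\big\{\|W\|_\infty+\|Z^0\|_\infty\le K,\ \ |\tau_{ik}-t_i|\le\delta^2\text{ for all }i,k\big\}$$
has $\mathbb P'(G)>0$.

On $G$, for $\xi\in D_\delta$, define
$$\omega^\xi(t)=\sigma W_t+Z^0_t+N\sum_{i\le m}\xi_i\sigma\hat u_i(t)+\sum_{i>m}\sum_{k=1}^Nz_{ik}\mathbf 1_{\{\tau_{ik}+\xi_i\le t\}}.$$
All the shifted times lie in $(0,1)$. Let $S(\xi)$ be the value at time $1$ of the solution from $x\in D_R$ driven by $\omega^\xi$. By (6), and by translation invariance of Lebesgue measure in the variables $\tau_{ik}$,
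$$P_1(x,\Gamma)\ge c\,\mathbb P'\big(G\cap\{S(\xi)\in\Gamma\}\big),\tag{9}$$
with $c>0$ independent of $x$, $\xi$ and $\Gamma$.

**The endpoint map.** In this paragraph the implied constants depend only on $A,\sigma,u_i,t_i,v_i$. On $G$ we have $\|\omega^\xi\|_\infty=O(N)$. By Grönwall's inequality the trajectory is $O(N)$, so $F=O(N\delta^2)$ along it. The initial point and the path $\sigma W+Z^0$ are also $O(N\delta^2)$. Variation of constants, with the integral against $\sigma W+Z^0$ taken by parts, gives
$$S(\xi)=N\sum_{i\le m}\xi_ib_i+\sum_{i>m}\sum_{k=1}^Ne^{(1-\tau_{ik}-\xi_i)A}z_{ik}+O(N\delta^2).$$
By Taylor's formula, each term of the double sum equals $e^{(1-t_i)A}v_i+\xi_ib_i+O(\delta^2)$. Thus the map $\Psi(\xi)=J^{-1}(S(\xi)/N-y_*)$ satisfies
$$|\Psi(\xi)-\xi|\le C_0\delta^2\qquad(\xi\in D_\delta).$$
The constant $C_0$ does not depend on $\delta,K,N,R$ or $F$. We may therefore fix $\delta$ at the outset so that $C_0\delta\le\frac12$.

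**Conclusion.** The maps $\xi\mapsto\omega^\xi(1)$ and $\xi\mapsto\omega^\xi\in L^1(0,1)$ are Lipschitz with constants $O(N)$. By (5), $\Psi$ is Lipschitz, uniformly on $G$ and in $x\in D_R$. Apply Lemma 5 and average (9) over $\xi\in D_\delta$. This gives
$$P_1(x,\Gamma)\ge c'\operatorname{vol}\big(\Gamma\cap N(y_*+JD_{\delta/2})\big)\qquad(x\in D_R).$$
Lemmas 6 and 7 complete the proof, with $\varepsilon=\min(\delta^2,\ell_*)$.

### (b) implies (a)

For $F=0$ we have $X_t=e^{tA}x+Y_t$, where $Y_t=\int_0^te^{(t-s)A}dZ_s$. Both $Y_t$ and $X_t$ converge in law to $\mu$. So $e^{tA}x$ is bounded, and translation by any of its limit points preserves $\mu$. Hence $e^{tA}x\to0$ for every $x$, which is (D).

By the Lévy–Itô decomposition, $Y_t$ lies in a deterministic translate of $\mathcal C$. If some $x\notin\mathcal C$ existed, then $e^{tA}x\notin\mathcal C$, and $P_t(x,\cdot)$ and $P_t(0,\cdot)$ would be mutually singular for all $t$. Hence $\mathcal C=\mathbb R^d$.

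Choose $R$ with $\mathbb P(Y_t\in D_R)\ge\frac34$ for all large $t$. If $|x|>2Re^{\|A\|t}$, then $|e^{tA}x|>2R$, so $P_t(x,D_R)\le\frac14$. For such $x$ we get $\frac12\le(h(x)+h(0))e^{-ct}$. Integrating against $\mu$ gives
$$\mu\big(|x|>2Re^{\|A\|t}\big)\le Ce^{-ct}.$$
So $\mu$ has a finite moment of some order $p>0$.

The measure $\mu$ is invariant, so it is the law of $Y_1$ plus an independent variable. By Fubini's theorem, $\mathbb E|Y_1|^p<\infty$. An infinitely divisible law has a finite $p$-th moment exactly when its Lévy measure has one outside the unit ball [Sa, Theorem 25.3]. The Lévy measure of $Y_1$ is $\int_0^1(e^{sA})_*\nu\,ds$, and $|e^{sA}z|\ge e^{-\|A\|}|z|$ for $s\in[0,1]$. Therefore $\mathbb E|Z_1|^p<\infty$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

Fix $T$ and $R$. Let $\theta=(x,\xi)$ range over the compact set $D_R\times D_{R+1}$. A *$j$-family* is a family of curves $y_\theta:[0,T]\to\mathbb R^d$, with $y$ and $\dot y$ jointly continuous in $(\theta,t)$, such that
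$$y_\theta(0)=x,\qquad\dot y_\theta-b(y_\theta)\in E_j,\qquad\max_\theta|y_\theta(T)-\xi|<1.$$
Straight segments from $x$ to $\xi$ form a $k$-family.

**Lemma 9.** *Under (NK), if a $(j+1)$-family exists, then so does a $j$-family.*

*Proof.* Let $y$ be a $(j+1)$-family and put $u_\theta=\dot y_\theta-b(y_\theta)$. Choose $\rho$ bounding $|y|$ and $|u|$. Let $\Pi$ be the orthogonal projection on $E_j^\perp$.

*Convexification.* Let $\eta>0$ and $\mathcal K=D_{\rho+1}\times(E_{j+1}\cap D_\rho)$. By (NK), for each $(z,u)\in\mathcal K$ some finite convex combination of vectors $\Pi b(z+e)$, $e\in E_j$, lies at distance less than $\eta$ from $\Pi(b(z)+u)$. The same weights and shifts work in a neighbourhood of $(z,u)$. A finite partition of unity therefore gives $e_1,\dots,e_m\in E_j$ and Lipschitz functions $\lambda_i\ge0$ on $\mathcal K$, with sum $1$, such that
$$r(z,u):=\sum_i\lambda_i(z,u)\Pi b(z+e_i)-\Pi(b(z)+u)$$
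satisfies $|r|\le\eta$. Solve
$$\dot z_\theta=b(z_\theta)+u_\theta+r(z_\theta,u_\theta),\qquad z_\theta(0)=x.$$
Let $\Lambda$ be the Lipschitz constant of $b$ on $D_{\rho+1}$, which does not depend on the $e_i$. Then $|z_\theta-y_\theta|\le\eta Te^{\Lambda T}$ as long as $z_\theta$ stays in that ball. Fix $\eta$ so small that $z_\theta$ exists on $[0,T]$ and $\max_\theta|z_\theta(T)-\xi|<1$. With the continuous weights $a_i(\theta,t)=\lambda_i(z_\theta(t),u_\theta(t))$, we have exactly
$$\Pi\dot z_\theta=\sum_ia_i\,\Pi b(z_\theta+e_i).\tag{10}$$

*Fast switching.* Divide $[0,T]$ into $N$ equal intervals. Split each such interval $I$ into consecutive pieces of lengths $\int_Ia_i(\theta,s)\,ds$, and let $v_\theta=e_i$ on the $i$-th piece. If $z_\theta$ is frozen at the left endpoint of $I$, then $b(z_\theta+v_\theta)$ and $\sum_ia_ib(z_\theta+e_i)$ have the same integral over $I$. So by (10) and uniform continuity, for any $\eta'>0$ and large $N$,
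$$\sup_{\theta,t}\Big|\int_0^t\Pi\big(b(z_\theta+v_\theta)-\dot z_\theta\big)ds\Big|<\eta'.\tag{11}$$

The map $\theta\mapsto v_\theta\in L^1$ is continuous and so has compact range. Mollifying in time and cutting off near $0$ and $T$ therefore changes $v_\theta$ arbitrarily little in $L^1$, uniformly in $\theta$. We may thus keep (11) and assume that $v$ and $\dot v$ are jointly continuous, with
$$v_\theta(t)\in E_j,\qquad|v_\theta|\le\max_i|e_i|,\qquad v_\theta(0)=v_\theta(T)=0.$$

*Correction.* Solve
$$\dot w_\theta=\Pi\big(b(z_\theta+v_\theta+w_\theta)-\dot z_\theta\big),\qquad w_\theta(0)=0.$$
By (11) and Grönwall's inequality, $|w_\theta|\le\eta'e^{\Lambda'T}$ as long as $|w_\theta|\le1$, with $\Lambda'$ independent of $\eta'$. For small $\eta'$, the curves $\tilde y=z+v+w$ are therefore defined on $[0,T]$ and satisfy the endpoint conditions. By construction $\Pi(\dot{\tilde y}-b(\tilde y))=0$, so they form a $j$-family. ∎

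**Proof of Theorem 3.** By Lemma 9 there is a $0$-family. Write $\dot y_\theta-b(y_\theta)=Bu_\theta$ with $u$ jointly continuous. By (5) and the Weierstrass approximation theorem, we may take $u$ polynomial in $(\theta,t)$.

By (5) again, there is $\delta>0$ with the following property. For $x\in D_R$ and $\|w\|_\infty\le\delta$, the solutions from $x$ driven by $B(w+\hat u_{(x,\xi)})$ stay in a fixed ball, and their endpoints satisfy
$$|\Psi_{x,w}(\xi)-\xi|\le1\qquad(\xi\in D_{R+1}).$$
The maps $\Psi_{x,w}$ have a common Lipschitz constant. Lemma 5 gives $\operatorname{vol}(\Psi_{x,w}^{-1}\Gamma)\ge c\operatorname{vol}(\Gamma\cap D_R)$. Averaging (6), with $K=\delta$, over $\xi\in D_{R+1}$ proves (4). Uniqueness follows from Lemma 6(a). ∎

**Proof of Corollary 4.** Let $V=e^{\vartheta H}$. Under C1, C3, C4 and C5, and without using C2, [CEHR, §§3 and 5] proves non-explosion and the bounds
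$$P_tV\le e^{Ct}V,\qquad P_{t_*}V\le\varkappa V+K$$
for some $t_*>0$ and $\varkappa<1$. The second bound follows from their Condition H2. By Theorem 3 with $T=t_*$ and Lemma 6, it remains to check (NK).

By C1 there are sets $\mathcal B=S_0\subset S_1\subset\cdots$ exhausting the graph, with $S_{j+1}=S_j\cup\{v_j\}$, where $v_j$ is the only neighbour outside $S_j$ of some $u_j\in S_j$. Put $S_{-1}=\emptyset$. Let $\mathsf P(S)$ and $\mathsf Q(S)$ be the momentum and position subspaces of the vertices in $S$. Define
$$E_{2j}=\mathsf P(S_j)\oplus\mathsf Q(S_{j-1}),\qquad E_{2j+1}=\mathsf P(S_j)\oplus\mathsf Q(S_j).$$

Shifting the momenta in $S_j$ changes the drift, modulo $E_{2j}$, by an arbitrary element of $\mathsf Q(S_j)$. This gives (NK) from $E_{2j}$ to $E_{2j+1}$.

Shifting $q_{u_j}$ changes the drift, modulo $E_{2j+1}$, only through the force $\pm\nabla V_e$ that $u_j$ exerts on $v_j$. The map $\nabla V_e$ is onto $\mathbb R^n$: by C3, $V_e$ is superlinear, so $V_e(y)-\langle a,y\rangle$ attains a minimum for every $a$. This gives (NK) from $E_{2j+1}$ to $E_{2j+2}$. ∎

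## 7. A mixing diffusion that satisfies Hörmander's condition nowhere

Let $h:\mathbb R\to\mathbb R$ be smooth and constant on $[0,\frac12]$, with $h(s)-s$ of period $1$. Let $\chi\ge0$ be smooth, nonzero and $1$-periodic, with support in $U=(0,\frac12)+\mathbb Z$. Put
$$f(x_1,x_2)=\frac{\int_0^{x_1}\chi(x_2-\sin2\pi s)\,ds}{\int_0^1\chi(x_2-\sin2\pi s)\,ds},\qquad g(x_1,x_2)=h(x_2-\sin2\pi x_1).$$
The denominator is positive, since the argument of $\chi$ sweeps a full period. In $\mathbb R^3$, take $B=e_1$ and
$$b(x)=(-x_1,\ -x_2+f,\ -x_3+g).$$
Then $b=A+F$, where $Ax=(-x_1,\,x_1-x_2,\,x_2-x_3)$ satisfies (D) and (K). The perturbation $F=(0,\,f-x_1,\,g-x_2)$ is smooth and periodic, hence bounded with all its derivatives. So Theorem 1(i) applies.

Near a point where $x_2-\sin2\pi x_1\in U$, the function $g$ is constant, so $b_3$ depends only on $x_3$. Near any other point $\partial_1f=0$, so $b_2$ depends only on $x_2$.

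If $b_i$ depends only on $x_i$ on an open set, then the vector fields with zero $i$-th component on that set are closed under brackets with $b$ and with each other. For $i=2,3$ they include $e_1$. Hence the family of brackets in (H) fails to span $\mathbb R^3$ at every point.
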